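\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Poonen's family of genus-one curves]
{A short proof that Poonen's family of genus-one curves
violates the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen showed that the plane cubic
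$$5x^3+9y^3+10z^3
+12\left(\frac{t^{12}-t^4-1}{t^{12}-t^8-1}\right)^3(x+y+z)^3=0$$
is smooth and violates the Hasse principle for every $t\in\Q$.
He also determined its Jacobian, and found a copy of
$\Z/3\times\Z/3$ in the Shafarevich-Tate group.
We prove these statements by arguments that can be checked by hand.
One polynomial identity replaces the appeals to the theorem of Cassels
and Guy and to the Brauer-Manin obstruction on their surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

A variety over $\Q$ {\em violates the Hasse principle} if it has
points over $\R$ and over every $\Q_p$, and yet has none over $\Q$.
The first curves of genus~1 with this property were found by
Lind~\cite{lind} and Reichardt~\cite{reichardt}, and diagonal plane
cubics with it were found by Selmer~\cite{selmer}.

Colliot-Th\'el\`ene and Poonen~\cite{ctp} showed that all the rational
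fibers of a non-isotrivial family of plane cubics can violate the Hasse
principle. Poonen~\cite{poonen} then exhibited such a family,
by substituting
\begin{equation}
\label{substitution}
u=m/n,\qquad m=t^{12}-t^4-1,\qquad n=t^{12}-t^8-1
\end{equation}
in the equation
\begin{equation}
\label{ufiber}
W_u:\; 5x^3+9y^3+10z^3+12u^3(x+y+z)^3=0.
\end{equation}
(We refer throughout to the 1999 preprint of~\cite{poonen}.
The journal version uses $u=(t^2+82)/(t^2+22)$.)

Our aim is a simpler proof of his result, in the following form.
Call $u\in\Q$ {\em admissible} if $u\in1+p\Z_p$ for $p=2,3,5$.

\begin{theorem}
\label{main}
For every $t\in\Q$, the number $u$ in~\eqref{substitution} is
admissible. For every admissible $u$, the following hold.
\begin{enumerate}
\item[(a)] The curve $W_u$ is smooth of genus~$1$ and violates the
Hasse principle.
\item[(b)] Its Jacobian $E$ is
$y^2=x^3+145800u^3x+6075(1436u^6-2220u^3-225)$.
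\item[(c)] The group $\Sha(E)$ has a subgroup isomorphic to
$\Z/3\times\Z/3$.
\end{enumerate}
The $j$-invariant of $E$ is a non-constant function of $t$.
\end{theorem}

\section{The cubic surface construction}
\label{cubicsurface}

The curve $W_u$ is cut out by the plane $w=u(x+y+z)$ on the surface
$$V:\; F=0,\qquad F=5x^3+9y^3+10z^3+12w^3.$$
In~\cite{poonen}, local points are found by controlling the singular
members of this pencil modulo each prime. That takes the
Grothendieck-Ogg-Shafarevich formula, the classification of plane
cubics, machine computation of a polynomial of degree~12 and its
discriminant, and a Gr\"obner basis at the prime 359.
The global statements are deduced from three other papers.
Cassels and Guy~\cite{cg} proved that $V(\Q)=\emptyset$.
Colliot-Th\'el\`ene, Kanevsky and Sansuc~\cite{ctks} accounted for this
by a Brauer-Manin obstruction.
Finally, \cite{ctp} converts that obstruction into a second element of
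$\Sha(E)$.

We keep the surface and the use of Hensel's Lemma, but assume none of
these results. For the local points, we observe that any singular point
of a member of the pencil satisfies $5x^2=9y^2=10z^2$.
It therefore becomes rational once $\sqrt2$ and $\sqrt5$ are adjoined,
and quadratic extensions do not affect the solubility of a cubic.
This treats all primes $p\ge7$ at once, and also proves smoothness.

For the global statements we use one explicit function $f$ on $V$ whose
divisor is a norm from $\Q(\sqrt{-3},\sqrt[3]{3})$ to $\Q(\sqrt{-3})$.
This is an instance of Manin's method~\cite{manin}.
The closest earlier work is that of Kresch and Tschinkel, who construct
cyclic algebras on diagonal cubic surfaces from twisted
cubics~\cite[Appendix]{kt1}, and who take $V$ as an example
in~\cite{kt2}. What we add is the identity~\eqref{identity}, which
deals with all primes other than~3 simultaneously.

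Apart from Hensel's Lemma, the Hasse bound, and standard facts about
torsors and divisors, we quote three general theorems, each stated
where it is used: the reciprocity law, the description of the Jacobian
of a plane cubic by invariants, and Cassels' theorem on his pairing.
Part~(a) needs only the first.

\section{Lemmas}
\label{lemmas}

The first lemma is classical.

\begin{lemma}
\label{quadratic}
Let $K$ be a field of characteristic~$0$. If a plane cubic over $K$ has
a point over a tower of quadratic extensions of $K$,
then it has a $K$-point.
\end{lemma}

\begin{proof}
It suffices to consider a point of degree~2 over $K$.
The line joining it to its conjugate is defined over $K$.
On this line the cubic form is either zero or the product of a quadratic
form and a linear form over $K$. In both cases it has a zero over $K$.
\end{proof}

\begin{lemma}
\label{singular}
Let $\kappa$ be a field of characteristic not $2$, $3$ or $5$ in which
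$2$ and $5$ are squares, and let $m,n\in\kappa$ be not both zero.
If the section of $V$ by the plane $m(x+y+z)=nw$ is not smooth,
then it has a smooth $\kappa$-point.
\end{lemma}

\begin{proof}
At a singular point $P=(x,y,z,w)$ of the section over
$\overline\kappa$, we have
$$(5x^2,\,9y^2,\,10z^2,\,12w^2)=\lambda\,(m,\,m,\,m,\,-n)$$
for some $\lambda$. If $x=0$, then $y=z=0$, and $F(P)=0$ forces $w=0$.
So we may take $x=1$. Then $y,z,\lambda\in\kappa^*$ and $w^2\in\kappa$.
Since $F(P)=0$, also $w^3\in\kappa$, and hence $w\in\kappa$.

Let $\Pi\subset\kappa^4$ be the 3-dimensional subspace underlying the
plane. As $P$ is singular, for $R\in\Pi$ we have
$$F(sP+R)=s\,q(R)+F(R),\qquad
q(R)=3(5xR_1^2+9yR_2^2+10zR_3^2+12wR_4^2).$$
The form $q$ has rank at least~3, so it has no linear factor, and we can
choose $R\in\Pi$ with $q(R)\ne0$.
For $s=-F(R)/q(R)$, the vector $sP+R\in\Pi$ is a zero of $F$ at which
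the derivative in the direction $P$ is $q(R)\ne0$.
\end{proof}

Define quadratic forms
$$a=x^2+2xz+4z^2,\qquad b=3y^2-2zw,\qquad c=-(x+2z)y$$
and cubic forms
$$G=(x+z)a+5z^3+9y^3-9yzw,\qquad H=5z^3-za+3yzw.$$
They satisfy
\begin{equation}
\label{identity}
G^2+3H^2=a^3+3b^3+9c^3-9abc+2z^3F.
\end{equation}
To check this, put $g=(x+z)a+5z^3$, $h=5z^3-za$ and $s=x+2z$, and
expand in $y$ and $w$.
Each side contains $81y^6-162y^4zw+108y^2z^2w^2$, and the terms in
$w^3$ on the right cancel. What remains is to compare the coefficients
of $yw$, $y^3$ and $1$, that is, to see that
$$g-h=as,\qquad 2g=3as-s^3+2z^3,\qquad
g^2+3h^2=a^3+10z^3(x^3+2z^3).$$
The first is immediate. The second is the factorization
$s^3+8z^3=(s+2z)a$. The third follows from $a=(x+z)^2+3z^2$ and
$(x-2z)a=x^3-8z^3$.

\begin{lemma}
\label{cube}
If $3$ is not a cube in a field $\kappa$, then $G^2+3H^2$ vanishes at no
point of $V(\kappa)$.
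\end{lemma}

\begin{proof}
The characteristic is not $2$, $3$ or $5$, since $3$ is a cube modulo
these primes. Suppose that $F=G^2+3H^2=0$ at a nonzero vector in
$\kappa^4$. By~\eqref{identity}, the element
$a+b\sqrt[3]{3}+c(\sqrt[3]{3})^2$ of the cubic field extension
$\kappa(\sqrt[3]{3})$ has norm~0, so $a=b=c=0$.
If $z=0$, the equations $a=0$, $b=0$, $F=0$ give in turn
$x=0$, $y=0$, $w=0$. So $z\ne0$, and $x(x+2z)=-4z^2\ne0$.
Now $c=0$ gives $y=0$, then $b=0$ gives $w=0$, and $a=0$ gives
$x^3=8z^3$. Thus $F=50z^3\ne0$, a contradiction.
\end{proof}

\begin{lemma}
\label{threeadic}
Every point of $V(\Q_3)$ can be written as $(x:y:1:w)$ with
$x,y,w\in\Z_3$, and then $G\equiv1$ and $H\equiv-2\pmod 9$.
\end{lemma}

\begin{proof}
Take coordinates in $\Z_3$, not all divisible by~3.
From $F=0$ we get $x\equiv z\pmod3$.
If $3$ divided $z$, then $27$ would divide $9y^3+12w^3$, so $3$ would
divide $w$ and $y$ too.
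Hence we may take $z=1$ and $x=1+3s$ with $s\in\Z_3$, and then
$$15+45s+9y^3+12w^3\equiv0\pmod{27}.$$
Read modulo~9, this gives $w\equiv1\pmod3$.
So $w^3\equiv1\pmod9$, and the congruence reduces to $y\equiv s\pmod3$.
Modulo~9 we now have $a\equiv7+3s$, and
\[
G\equiv(2+3s)(7+3s)+5\equiv1,\qquad
H\equiv5-(7+3s)+3s\equiv-2.\qedhere
\]
\end{proof}

\section{The example}
\label{example}

Let $k=\Q(\sqrt{-3})$, and let $L=k(\sqrt[3]{3})$, a cyclic cubic
extension of $k$. For a place $v$ of $k$, a {\em local norm at $v$} is
an element of $k_v^*$ that is a norm from $L\otimes_kk_v$.
Cubes are local norms, and at the complex place so is every element.
We use the reciprocity law~\cite{tate} in this form:
{\em an element of $k^*$ cannot fail to be a local norm at exactly
one place.}

The element $\theta=1-2\sqrt{-3}$ generates a prime of $k$ with residue
field $\F_{13}$. The nonzero cubes modulo~13 are $\pm1$ and $\pm5$,
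so $(\theta)$ is inert in $L$. Put
$$f=\frac{G+H\sqrt{-3}}{\theta z^3},$$
and let $U\subset V$ be the open subset where $z(G^2+3H^2)\ne0$.
Then $f$ is invertible on $U_k$, and $U(\Q_3)=V(\Q_3)$ by
Lemma~\ref{threeadic}.

\begin{prop}
\label{norms}
Let $v$ be a place of $k$ above a prime $p$, and let $P\in U(\Q_p)$.
Then $f(P)$ is a local norm at $v$ if and only if $v\ne(\theta)$.
\end{prop}

\begin{proof}
If $p=3$, then $f(P)\equiv1\pmod9$ by Lemma~\ref{threeadic}.
Such an element is a cube in $k_v$: we have
$(1+3s)^3=1+9(s+3s^2+3s^3)$, and $s+3s^2+3s^3$ takes every integral
value by Hensel's Lemma.

If $p\ne3$, then $v$ is split or inert in $L$.
If it is split, then $v\ne(\theta)$ and every element is a local norm.
If it is inert, the local norms are the elements whose valuation is
divisible by~3. In this case $3$ is not a cube in $\F_p$.
Take coordinates for $P$ in $\Z_p$, not all divisible by $p$.
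By Lemma~\ref{cube} for $\F_p$, the value of $G^2+3H^2$ is a unit,
and hence so is its factor $G+H\sqrt{-3}$.
Therefore $v(f(P))\equiv-v(\theta)\pmod3$.
\end{proof}

\begin{cor}
\label{nopoints}
The set $V(\Q)$ is empty. For every $u\in\Q$, the curve $W_u$ is smooth
and has no rational point.
\end{cor}

\begin{proof}
A point $P\in V(\Q)$ lies in $U$, because it is in particular a
$\Q_3$-point. Then $f(P)\in k^*$ fails to be a local norm at exactly
one place, which is impossible. In particular $W_u(\Q)=\emptyset$.
If $W_u$ were singular, it would have a point over $\Q(\sqrt2,\sqrt5)$
by Lemma~\ref{singular}, and so over $\Q$ by Lemma~\ref{quadratic}.
\end{proof}

\begin{prop}
\label{localpoints}
For every $u\in\Q$, the curve $W_u$ has points over $\R$ and over $\Q_p$
for all $p\ge7$. If $u$ is admissible, it also has points over $\Q_2$,
$\Q_3$ and $\Q_5$.
\end{prop}

\begin{proof}
A real ternary form of odd degree has a nontrivial zero.

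Let $p\ge7$, and let $\kappa$ be the residue field of
$K=\Q_p(\sqrt2,\sqrt5)$. Write $u=m/n$ in lowest terms, so that
$m(x+y+z)=nw$ defines a projective plane over $\Z_p$.
The section of $V$ by the reduction of this plane has a smooth
$\kappa$-point: by the Hasse bound if the section is smooth, and by
Lemma~\ref{singular} if it is not.
This point lifts to $W_u(K)$ by Hensel's Lemma,
and Lemma~\ref{quadratic} gives a $\Q_p$-point.

Now let $u$ be admissible, and let $\Phi$ be the form in~\eqref{ufiber}.
At $(1,1,0)$,
$$\Phi=14+96u^3\equiv0,\qquad
\partial\Phi/\partial y=27+144u^3\equiv1$$
modulo~2 and modulo~5.
At $(2,1,-1)$, since $u^3\equiv1\pmod9$,
$$\Phi=39+96u^3\equiv0\pmod{27},\qquad
\partial\Phi/\partial x=60+144u^3\equiv6\pmod9.$$
In each case the valuation of $\Phi$ is more than twice that of the
derivative, so Hensel's Lemma applies.
\end{proof}

This proves Theorem~\ref{main}(a).
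Admissibility of~\eqref{substitution} is seen as in~\cite{poonen}.
If $t=r/s$ in lowest terms, then
$$u=\frac{r^{12}-r^4s^8-s^{12}}{r^{12}-r^8s^4-s^{12}}.$$
Modulo $p\in\{2,3,5\}$, the pair $(r^4,s^4)$ is $(1,0)$, $(0,1)$ or
$(1,1)$. The numerator and denominator are both $1$ in the first case,
and both $-1$ in the others.

The number $(t^2+82)/(t^2+22)=1+60/(t^2+22)$ is admissible too, because
$t^2+22$ has valuation at most~1 at~2, and at most~0 at~3 and~5.
So Theorem~\ref{main} covers both versions of the family.

\section{The Jacobians}
\label{jacobians}

We quote the following from~\cite{an} and~\cite[Theorem~4.4]{fisher}.
{\em Ternary cubic forms have $\SL_3$-invariants $A$ and $B$, with
rational coefficients and of degrees $4$ and $6$, such that a cubic over
$\Q$ is smooth exactly when $4A^3+27B^2\ne0$, and its Jacobian is then
$y^2=x^3+Ax+B$.}
We may rescale $(A,B)$ to $(\lambda^4A,\lambda^6B)$ with
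$\lambda\in\Q^*$. The Fermat cubic is isomorphic to $y^2=x^3-432$, so we
can arrange that $B(x^3+y^3+z^3)=-432/2^6=-27/4$.

The values of the invariants on a sum of four cubes are classical,
and can be found without writing the invariants down.

\begin{lemma}
\label{fourcubes}
Let $e_i$ be the elementary symmetric functions of $d_1,\dots,d_4$.
The form $d_1x^3+d_2y^3+d_3z^3+d_4(-x-y-z)^3$ has
$$A=-27e_4,\qquad B=27e_2e_4-\tfrac{27}{4}e_3^2.$$
\end{lemma}

\begin{proof}
A permutation of $x,y,z,-x-y-z$ lies in $\pm\SL_3$.
As $A$ and $B$ have even degree, they are symmetric in the $d_i$.
Under $(x,y,z)\mapsto(\lambda^2x,y/\lambda,z/\lambda)$, the coefficient
of $x^3$ in a cubic has weight~6, and the others have weight at
least~$-3$. Each monomial of an invariant has weight~0, so an invariant
of degree $d$ has degree at most $d/3$ in the coefficient of $x^3$.
Thus $A$ and $B$ have degree at most 1 and 2, respectively, in $d_1$.
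By the theorem on symmetric polynomials,
$$A=\alpha e_4,\qquad B=\beta e_2e_4+\gamma e_3^2$$
with $\alpha,\beta,\gamma\in\Q$. The Fermat cubic gives $\gamma=-27/4$.

Take $(d_i)=(1,1,r,r)$ with $r=s^2$.
The cubic is singular at $(s:-s:1)$, so $4A^3+27B^2=0$ identically
in $r$. Here
$$A=\alpha r^2,\qquad B=r^2\bigl(\beta(1+4r+r^2)-27(1+r)^2\bigr).$$
Hence $r^3$ divides $B$, which gives $\beta=27$ and $B=54r^3$,
and then $\alpha=-27$.
\end{proof}

For $W_u$ we have $(d_i)=(5,9,10,-12u^3)$, so
$$e_2=185-288u^3,\qquad e_3=450-2220u^3,\qquad e_4=-5400u^3,$$
and Theorem~\ref{main}(b) follows.
With $m$ and $n$ as in~\eqref{substitution}, rescaling by $\lambda=n$
gives the model of~\cite{poonen} in closed form:
$$y^2=x^3+145800\,m^3n\,x+6075\,(1436m^6-2220m^3n^3-225n^6).$$
The function $A^3/B^2$ of $u$ vanishes at $u=0$ but not identically.
So the $j$-invariant is non-constant in $u$, and hence in $t$.

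For part~(c), we repeat the proof of Corollary~\ref{nopoints} with a
3-covering of $W_u$ in place of a rational point.

\begin{prop}
\label{notdivisible}
If $u$ is admissible, the class of $X=W_u$ in $\Sha(E)$ does not lie in
$3\Sha(E)$.
\end{prop}

\begin{proof}
Since $X$ has a $\Q_3$-point, it meets $U$, and $f$ restricts to a
nonzero rational function on $X_k$.
Let $\tau$ generate the Galois group of $L/k$, and put
$N=1+\tau+\tau^2$.
If $G+H\sqrt{-3}$ vanishes at a closed point of $X_k$, then $3$ is a
cube in the residue field by Lemma~\ref{cube}, so the point splits into
three conjugate points of $X_L$.
The divisor cut out by $z^3$ is $N$ applied to the one cut out by $z$.
Hence $\dv f=ND$ for some divisor $D$ on $X_L$.
It has degree~0, and its class $\delta\in E(L)$ satisfies $N\delta=0$.
Therefore
$$3\delta=(3-N)\delta=(1-\tau)(2+\tau)\delta.$$

Suppose that $[X]=3[Y]$ with $[Y]\in\Sha(E)$.
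Then there is a morphism $\phi:Y\to X$ over $\Q$ with
$\phi(Q+e)=\phi(Q)+3e$ for $e\in E$.
When $\Pic^0$ of each curve is identified with $E$, the map $\phi^*$ is
multiplication by~3.
The class $(2+\tau)\delta$ is represented by a divisor $D'$ on $Y_L$:
the obstruction to this lies in the Brauer group of $L$, and it vanishes
because $Y$ has points over every completion.
Now $\phi^*D-(1-\tau)D'$ has class~0, so it is the divisor of some
$\psi\in L(Y)^*$. Applying $N$, we find that
$$f\circ\phi=\mu\cdot N_{L/k}(\psi)\qquad\text{for some }\mu\in k^*.$$

Let $v$ be a place of $k$ above a prime $p$.
The set $Y(\Q_p)$ is nonempty, hence infinite, so it contains a point of
$\phi^{-1}(U)$ that is not a zero or pole of any conjugate of $\psi$.
Evaluating there and using Proposition~\ref{norms}, we see that $\mu$ is
a local norm at $v$ if and only if $v\ne(\theta)$.
This contradicts the reciprocity law.
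\end{proof}

Cassels~\cite{cassels} (see also~\cite[Chapter~I, \S6]{milne}) proved,
with no finiteness hypothesis, that
{\em there is an alternating bilinear pairing
$\Sha(E)\times\Sha(E)\to\Q/\Z$ under which the annihilator of
$\Sha(E)[3]$ is $3\Sha(E)$.}
The class $\xi$ of $W_u$ is killed by~3, since a plane cubic has a
rational divisor of degree~3.
By Proposition~\ref{notdivisible}, there is $\eta\in\Sha(E)[3]$ with
$\langle\xi,\eta\rangle=1/3$.
As the pairing is alternating, $\xi$ and $\eta$ are independent over
$\F_3$. They generate a subgroup isomorphic to $\Z/3\times\Z/3$,
and Theorem~\ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{an}
S.~Y. An, S.~Y. Kim, D.~C. Marshall, S.~H. Marshall, W.~G. McCallum and
A.~R. Perlis, Jacobians of genus one curves,
{\em J. Number Theory} {\bf 90} (2001), 304--315.

\bibitem{cassels}
J.~W.~S. Cassels, Arithmetic on curves of genus 1, IV. Proof of the
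Hauptvermutung, {\em J. Reine Angew. Math.} {\bf 211} (1962), 95--112.

\bibitem{cg}
J.~W.~S. Cassels and M.~J.~T. Guy, On the Hasse principle for cubic
surfaces, {\em Mathematika} {\bf 13} (1966), 111--120.

\bibitem{ctks}
J.-L. Colliot-Th\'el\`ene, D.~Kanevsky and J.-J. Sansuc,
Arithm\'etique des surfaces cubiques diagonales, in
{\em Diophantine approximation and transcendence theory},
Lecture Notes in Math. {\bf 1290}, Springer, 1987, 1--108.

\bibitem{ctp}
J.-L. Colliot-Th\'el\`ene and B.~Poonen, Algebraic families of nonzero
elements of Shafarevich-Tate groups,
{\em J. Amer. Math. Soc.} {\bf 13} (2000), 83--99.

\bibitem{fisher}
T.~Fisher, The invariants of a genus one curve,
{\em Proc. London Math. Soc.} (3) {\bf 97} (2008), 753--782;
arXiv:math/0610318.

\bibitem{kt1}
A.~Kresch and Yu.~Tschinkel, On the arithmetic of del Pezzo surfaces of
degree 2, {\em Proc. London Math. Soc.} (3) {\bf 89} (2004), 545--569;
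arXiv:math/0402373.

\bibitem{kt2}
A.~Kresch and Yu.~Tschinkel, Effectivity of Brauer-Manin obstructions,
{\em Adv. Math.} {\bf 218} (2008), 1--27; arXiv:math/0612665.

\bibitem{lind}
C.-E. Lind, {\em Untersuchungen \"uber die rationalen Punkte der ebenen
kubischen Kurven vom Geschlecht Eins}, thesis, Uppsala, 1940.

\bibitem{manin}
Yu.~I. Manin, {\em Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem{milne}
J.~S. Milne, {\em Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{poonen}
B.~Poonen, An explicit algebraic family of genus-one curves violating
the Hasse principle, arXiv:math/9910124 (1999); revised version,
{\em J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 263--274.

\bibitem{reichardt}
H.~Reichardt, Einige im Kleinen \"uberall l\"osbare, im Grossen
unl\"osbare diophantische Gleichungen,
{\em J. Reine Angew. Math.} {\bf 184} (1942), 12--18.

\bibitem{selmer}
E.~S. Selmer, The Diophantine equation $ax^3+by^3+cz^3=0$,
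{\em Acta Math.} {\bf 85} (1951), 203--362.

\bibitem{tate}
J.~Tate, Global class field theory, Chapter~VII of
{\em Algebraic number theory} (J.~W.~S. Cassels and A.~Fr\"ohlich,
eds.), Academic Press, 1967.

\end{thebibliography}

\end{document}
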